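\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Infinitely many solutions for an MEMS problem]
{Infinitely Many Solutions for an MEMS Problem in Convex Domains with a Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic shape of the solution curve of
$$\Delta u=\frac{\lambda}{u^p}\ \mbox{ in }\Omega,\qquad u=1\ \mbox{ on }\partial\Omega,\qquad p>1,$$
in every bounded convex domain of $\R^2$ which is invariant under some nontrivial rotation. The curve converges to a rupture solution and oscillates around it with an explicit frequency. It follows that for one value of $\lambda$ there are infinitely many classical solutions. No axis of symmetry and no smoothness of the boundary are required.
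\end{abstract}

\maketitle

\section{The setting and main results}

We study the following MEMS problem in a bounded convex domain $\Omega\subset\R^2$:
\begin{equation}\label{eq}
\Delta u=\lambda u^{-p}\ \mbox{ in }\Omega,\qquad u=1\ \mbox{ on }\partial\Omega,
\end{equation}
where $p>1$ and $\lambda>0$. A \emph{classical solution} is a solution in $C^2(\Omega)\cap C(\overline\Omega)$ which is positive on $\overline\Omega$.

For $p=2$, $u$ is the gap between an elastic membrane and a ground plate in an electrostatic device, and $\lambda$ is proportional to the square of the voltage. The model and its mathematical theory are presented in \cite{PB,EGGbook,LW}.

When $\Omega$ is a disc, the phase plane analysis of Joseph and Lundgren \cite{JL} gives the whole bifurcation diagram. The solutions form a curve which spirals into a \emph{rupture solution}, that is, a solution with a zero. At the voltage of the rupture solution there are infinitely many classical solutions. Whether this picture persists when the problem does not reduce to an ODE is a basic question about \eqref{eq}. We answer it under the assumption
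\begin{equation}\label{R}
\Omega\ \mbox{is invariant under a rotation about $0$ other than the identity.}
\end{equation}
This covers all centrally symmetric convex domains and all regular polygons.

Our first result describes the curve.

\begin{thm}\label{thm curve}
Let $p>1$ and let $\Omega\subset\R^2$ be a bounded convex domain satisfying \eqref{R}. There is a real analytic curve $a\mapsto(\lambda(a),u_a)\in(0,\infty)\times C(\overline\Omega)$, $0<a<1$, of classical solutions of \eqref{eq} such that:
\begin{itemize}
\item $u_a(0)=\min u_a=a$;
\item $(\lambda(a),u_a)\to(0,1)$ as $a\to1$;
\item if $\Omega$ has two distinct axes of symmetry, every classical solution lies on this curve.
\end{itemize}
\end{thm}

The main point is the behavior at the other end.

\begin{thm}\label{thm spiral}
For the curve of Theorem \ref{thm curve} there are $\lambda_s>0$ and a weak solution $u_0\in C^{\frac2{p+1}}(\overline\Omega)\cap H^1(\Omega)$ of \eqref{eq} with $\lambda=\lambda_s$, vanishing exactly at the origin, such that
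$\|u_a-u_0\|_{L^\infty(\Omega)}\le Ca$. Moreover there are $B>0$ and $\delta\in\R$ such that
\begin{equation}\label{law}
\lambda(a)=\lambda_s+B\,a\cos\big(\sqrt p\,\log a+\delta\big)+o(a)\qquad\mbox{as }a\to0 .
\end{equation}
\end{thm}

Here a weak solution has $u_0^{-p}\in L^1$ and satisfies the equation in the sense of distributions. For radial expansions of the type \eqref{law} see \cite{LiW}, and for more general radial models see \cite{GM}.

Since $B\neq0$, we obtain the following multiplicity result.

\begin{thm}\label{thm mult}
Let $p>1$ and let $\Omega\subset\R^2$ be a bounded convex domain satisfying \eqref{R}. Then \eqref{eq} has infinitely many classical solutions for $\lambda=\lambda_s$, and at least
$$\frac{\sqrt p}{\pi}\log\frac1{|\lambda-\lambda_s|}-C$$
classical solutions for $\lambda\ne\lambda_s$. If $\Omega$ has two distinct axes of symmetry, $\lambda_s$ is the only value of $\lambda$ with infinitely many classical solutions.
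\end{thm}

In general smooth domains, Esposito, Ghoussoub and Guo \cite{EGG} found a second solution near the pull-in voltage. Esposito and Ghoussoub \cite{EG} found a branch with infinitely many turning or bifurcation points; see also Dancer \cite{D}. The closest result to ours is due to Guo and Wei \cite{GW1}. In planar domains with two axes of symmetry they proved that nearly ruptured solutions are asymptotically radial and that the branch has infinitely many such points. D\'avila, Wang and Wei \cite{DWW} obtained rupture solutions in convex planar domains as limits along subsequences. Infinitely many turning points are compatible with a bounded number of solutions for each $\lambda$. To our knowledge, the literature contains no convex planar domain other than the disc for which infinite multiplicity is proved. Convex domains without rotational symmetry are not treated in this paper.

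The solutions near $u_0$ are very unstable, and \eqref{R} does not allow the use of moving planes. In Section \ref{sec stab} we show that the linearized operator is nevertheless nonnegative on every invariant set which does not wind around the origin. The proof is Wirtinger's inequality on the level curves of the $P$-function, parametrized by the direction of $\nabla u$. For the $P$-function see \cite{Sp}, and for the equation satisfied by that direction see for instance \cite{HN}. The recent uniqueness theorems for the Lane--Emden equation in convex planar domains \cite{CLPZZ,BCDT} also do without reflections; there the solutions have Morse index one.

In Section \ref{sec curve} we prove Theorem \ref{thm curve} by a nodal argument, of the kind used for doubly symmetric domains in \cite{HK,DGP}. Section \ref{sec tools} contains estimates near the rupture, which rely on the H\"older estimate and the discreteness of rupture sets proved in \cite{DWW}. Theorems \ref{thm spiral} and \ref{thm mult} are proved in Section \ref{sec conv}. A Liouville theorem on the cylinder is proved in the Appendix.

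\medskip
\noindent{\bf Notation.} If the rotation in \eqref{R} has infinite order, $\Omega$ is a disc. So we may fix a cyclic group $\Gamma$ of rotations, of order $k\ge2$, which preserves $\Omega$. \emph{Invariant} means $\Gamma$-invariant. We write $x=re^{i\varphi}$ and $t=\log r$, and we put
$$\alpha=\frac2{p+1},\qquad\omega=\alpha\sqrt p,\qquad c_*=\alpha^{-\alpha}.$$
Then $\alpha,\omega\in(0,1)$, $\alpha^2c_*=c_*^{-p}$ and $pc_*^{-p-1}=\omega^2$.

\section{The stability inequality}\label{sec stab}

For a solution $u$ of \eqref{eq} let
$$W=p\lambda u^{-p-1},\qquad L=\Delta+W,\qquad Q(\psi)=\int|\nabla\psi|^2-W\psi^2 .$$
We call a subset of $\R^2\setminus\{0\}$ \emph{non-winding} if $\arg x$ has a continuous branch on it. A nonempty connected non-winding set cannot be mapped onto itself by a nontrivial rotation $R$ of finite order. Indeed, $\arg(Rx)-\arg x$ would be a nonzero constant, while its sum over an orbit is zero.

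The property we need is
\begin{equation}\tag{S}\label{S}
\begin{gathered}
Q(\psi)\ge0\ \mbox{ for all }\psi\in C_c^\infty(D),\\
\mbox{whenever $D\subset\Omega$ is open, invariant and non-winding.}
\end{gathered}
\end{equation}
It depends only on the potential $W$, and it is preserved when the potentials converge locally uniformly away from the origin.

Throughout this section $\partial\Omega$ is smooth. Classical solutions are then smooth on $\overline\Omega$ and analytic in $\Omega$, and $\nabla u\ne0$ on $\partial\Omega$ by the Hopf lemma.

\begin{thm}\label{thm stab}
Let $u$ be an invariant classical solution whose only critical point is the origin. Then \eqref{S} holds.
\end{thm}

For any classical solution put
$$P=\frac12|\nabla u|^2+\frac{\lambda}{p-1}u^{1-p},\qquad\nabla u=q(\cos\theta,\sin\theta),\quad q=|\nabla u| .$$
The angle $\theta\in\R/2\pi\mathbb Z$ is defined on $\{q>0\}$. From $\nabla P=(D^2u-\Delta u\,I)\nabla u$ and $q^2\nabla\theta=u_{x_1}\nabla u_{x_2}-u_{x_2}\nabla u_{x_1}$ we get
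\begin{equation}\label{CR}
P_{x_1}=-q^2\theta_{x_2},\qquad P_{x_2}=q^2\theta_{x_1}.
\end{equation}
Hence $\nabla P\perp\nabla\theta$ and $|\nabla P|=q^2|\nabla\theta|$. If $H\ge0$ is the curvature of $\partial\Omega$, then
\begin{equation}\label{Peq}
\operatorname{div}(q^{-2}\nabla P)=0\ \mbox{ in }\{q>0\},\qquad\partial_\nu P=-Hq^2\le0\ \mbox{ on }\partial\Omega .
\end{equation}
Let $\mathcal M$ be the measure $|\nabla P||\nabla\theta|\,dx$ on $\{q>0\}$.

\begin{lem}\label{lem length}
If the origin is the only critical point of $u$, then $D^2u(0)$ is positive definite, and
\begin{equation}\label{length}
\mathcal M(\{P\in I\})\le2\pi|I|\qquad\mbox{for every interval }I .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Peq}, the strong maximum principle and the Hopf lemma, $P\le P(0)$.

Suppose that $D^2u(0)$ is degenerate. After a rotation, $D^2u(0)=\operatorname{diag}(0,f_0)$ with $f_0=\lambda u(0)^{-p}$. Let $\Phi''=\lambda\Phi^{-p}$, $\Phi(0)=u(0)$, $\Phi'(0)=0$, and put $h=u-\Phi(x_2)$. This function is not identically zero, because the critical point is isolated. It satisfies $|\Delta h|\le C|h|$ near $0$, so its lowest Taylor term is a harmonic polynomial $h_m\neq0$ of degree $m\ge3$. Since the $P$-function of $\Phi$ is constant,
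\begin{align*}
P-P(0)&=\Phi'h_{x_2}-\Phi''h+O(|\nabla h|^2+h^2)\\
&=f_0\,(x_2\partial_2h_m-h_m)+O(r^{m+1}).
\end{align*}
Thus $x_2\partial_2h_m-h_m\le0$. This polynomial has zero mean on the unit circle because $m\ge3$, so it vanishes. Then $h_m=cx_1^{m-1}x_2$, which is not harmonic. Therefore the origin is a nondegenerate minimum point.

Let $0\le\chi\in C_c(\R)$ and $X(s)=\int_{-\infty}^s\chi$. Testing \eqref{Peq} with $X(P)$ and using \eqref{CR}, we get
$$\int_{\Omega\setminus B_r}\chi(P)\,d\mathcal M\le-\int_{\partial B_r}X(P)q^{-2}\partial_rP=\oint_{\partial B_r}X(P)\,d\theta .$$
By nondegeneracy, $|\nabla\theta|\le C/r$ on $\partial B_r$ and $\oint d\theta=2\pi$. So the right hand side tends to $2\pi X(P(0))\le2\pi\int\chi$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm stab}]
Since $L(qe^{i\theta})=0$, we have $Lq=|\nabla\theta|^2q$. Let $D$ be as in \eqref{S}, let $\psi\in C_c^\infty(D)$ and put $g=\psi/q$. Integration by parts and the coarea formula give
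\begin{align}
Q(\psi)&=\int q^2\big(|\nabla g|^2-|\nabla\theta|^2g^2\big)\nonumber\\
&\ge\int_\R\int_{\{P=s\}\cap D}\Big(\frac{|\nabla g|^2}{|\nabla\theta|^2}-g^2\Big)|\nabla\theta|\,d\mathcal H^1\,ds .\label{coarea}
\end{align}
By Sard's theorem and \eqref{length}, almost every $s$ is a regular value of $P$ and satisfies
$$\int_{\{P=s\}}|\nabla\theta|\,d\mathcal H^1\le2\pi .$$
Fix such an $s$ and a component $\gamma$ of $\{P=s\}\cap D$. Since $\nabla\theta$ is tangent to $\gamma$ and does not vanish, a lift of $\theta$ is a parameter on $\gamma$, with $d\theta=|\nabla\theta|\,d\mathcal H^1$.

The curve $\gamma$ is connected and non-winding, so its $k$ images under $\Gamma$ are distinct components. They all have the same $\theta$-length, which is therefore at most $2\pi/k\le\pi$. In particular $\gamma$ is not a closed curve, since its $\theta$-length would then be a positive multiple of $2\pi$. Thus $g|_\gamma$ has compact support in an interval of length at most $\pi$, and Wirtinger's inequality gives $\int_\gamma(g_\theta^2-g^2)\,d\theta\ge0$. Since $|g_\theta|\le|\nabla g|/|\nabla\theta|$, the right hand side of \eqref{coarea} is nonnegative.
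\end{proof}

The same length bound prevents the birth of new critical points.

\begin{lem}\label{lem closed}
Let $(\lambda_n,u_n)$ be invariant classical solutions whose only critical point is the origin. If they converge in $\R\times C^2(\overline\Omega)$ to a classical solution $(\lambda,u)$ with $\lambda>0$, then the origin is the only critical point of $u$.
\end{lem}

\begin{proof}
By Fatou's lemma $u$ satisfies \eqref{length} for open intervals, hence for all intervals.

We first check that the critical points of $u$ are isolated. Since $\Delta u>0$, the critical set lies locally in a regular analytic arc $\{\partial_eu=0\}$. So it is locally a point or the whole arc, and the non-isolated critical points form a compact one-dimensional submanifold of $\Omega$. If this were nonempty, it would contain a Jordan curve on which $u$ is constant and $\nabla u=0$. This contradicts the Hopf lemma in the enclosed region. Hence the critical set is finite and $\{q>0\}$ is connected.

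Suppose that $y\ne0$ is a critical point, and put $E_\eta=\{|P-P(y)|<\eta\}$. For almost every $\vartheta\in(0,\pi)$, both $\vartheta$ and $\vartheta+\pi$ are regular values of $\theta$, and $e=(-\sin\vartheta,\cos\vartheta)$ is not in the kernel of $D^2u(y)$. Near $y$ the set $\{\partial_eu=0\}$ then consists of two arcs issuing from $y$. On each of them $\theta$ equals $\vartheta$ or $\vartheta+\pi$, and $P$ is strictly monotone by \eqref{CR}. So, when $\eta$ is small, the integral of $|\nabla P|$ over the part of either arc in $E_\eta$ is at least $\eta$. The coarea formula for $\theta$ and Fatou's lemma give
\begin{equation}\label{cost}
\liminf_{\eta\to0}\eta^{-1}\mathcal M(E_\eta\cap B_\rho(y))\ge2\pi\qquad\mbox{for every }\rho>0 .
\end{equation}
The orbit of $y$ has at least two points, which together contribute at least $4\pi$.

If $P-P(y)$ does not change sign, \eqref{length} gives $\mathcal M(E_\eta)\le2\pi\eta$, a contradiction. If it changes sign, the level $\{P=P(y)\}$ separates $\{q>0\}$. The zeros of $\nabla P$ in $\{q>0\}$ are isolated, because $P$ is a nonconstant solution of the planar equation \eqref{Peq}. So this level contains a point where $\nabla P\ne0$. A small disc around that point adds at least $c\eta$ to $\mathcal M(E_\eta)$, with $c>0$. This contradicts the bound $\mathcal M(E_\eta)\le4\pi\eta$.
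\end{proof}

\section{The solution curve}\label{sec curve}

From now on $\partial\Omega$ need not be smooth. In a bounded convex domain, every $\psi\in H_0^1(\Omega)$ with bounded Laplacian satisfies
\begin{equation}\label{convex}
\|\psi\|_{H^2(\Omega)}+\|\nabla\psi\|_{L^\infty(\Omega)}\le C\|\Delta\psi\|_{L^\infty(\Omega)},
\end{equation}
where $C$ depends only on the diameter. See \cite[Chapter 3]{G} for the first term. The second follows from one-dimensional barriers and interior estimates.

In particular a classical solution belongs to $H^2(\Omega)$, and
\begin{equation}\label{dilation}
L(x\cdot\nabla u)=2\lambda u^{-p},\qquad x\cdot\nabla u\ge0\ \mbox{ on }\partial\Omega,\qquad\int_{\partial\Omega}x\cdot\nabla u\ge c\lambda .
\end{equation}
Here we used $\partial_\nu u\ge0$, $x\cdot\nu\ge\operatorname{dist}(0,\partial\Omega)$ and $\int_{\partial\Omega}\partial_\nu u\ge\lambda|\Omega|$. Let $\mathcal K=(-\Delta)^{-1}$ with Dirichlet conditions. From $1-u=\lambda\mathcal K(u^{-p})$ we get, with $a=\min u$,
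\begin{equation}\label{lambda}
a^p(1-a)\le\lambda\|\mathcal K1\|_{L^\infty}\le1-a .
\end{equation}

In the next two lemmas $\Gamma$ may also be a finite dihedral group. The first lemma will be applied to classical solutions, to an entire solution and to the rupture solution.

\begin{lem}\label{lem nodal}
Let $G=\Omega$ or $G=\R^2$. Let $W$ be invariant and analytic in $G\setminus\{0\}$, with $0\le W\le C|x|^{-2}$, and assume that \eqref{S} holds in $G$. Then $\Delta z+Wz=0$ has no invariant solution in $G\setminus\{0\}$ with the following properties:
\begin{enumerate}
\item $\int_G|\nabla z|^2+|x|^{-2}z^2<\infty$, and the trace of $z$ on $\partial G$ does not change sign;
\item $z=r^\beta(Y(\varphi)+o(1))$ as $r\to0$, where $\beta>0$ and $Y$ changes sign.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $z$ is such a solution. We may assume $z\le0$ on $\partial G$. By (2), there are components $D_\pm$ of $\{\pm z>0\}\subset G\setminus\{0\}$, each containing a short segment issuing from the origin.

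If $D_+$ is non-winding, put $D=D_+$. Otherwise $D_+$ contains a Jordan curve $J$ around the origin, and $D_-$ lies inside $J$. Since $D_+$ joins $J$ to points arbitrarily close to the origin, $D_-$ contains no Jordan curve around the origin. So $D_-$ is non-winding, and we put $D=D_-$.

In both cases, truncation shows that $\psi=z\mathbf 1_D$ is a limit of functions in $C_c^\infty(D)$ for the norm in (1). The form $Q$ is continuous for this norm, so the equation gives $Q(\psi)=0$.

The singular points of $\{z=0\}$ are isolated in $G\setminus\{0\}$, and a regular nodal arc cannot lie in an axis of $\Gamma$. So there is a point $y\in\partial D\cap(G\setminus\{0\})$ with $\nabla z(y)\ne0$ and with trivial stabilizer. Take a small neighborhood $N$ of $y$ whose images under $\Gamma$ are disjoint and for which both sets $N\cap\{\pm z>0\}$ are connected.

The set $\Gamma D$ is a union of non-winding nodal domains of one sign. It meets each image of $N$ in a connected set, so a branch of the argument extends from $\Gamma D$ to $\Gamma D\cup\Gamma N$. By \eqref{S}, $Q\ge0$ on this larger set. Thus $\psi$ minimizes $Q$ there and solves $\Delta\psi+W\psi=0$ in $N$. But $\psi$ vanishes on one half of $N$ and not on the other, a contradiction.
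\end{proof}

If $W$ and $z$ are analytic across the origin, $z(0)=0$ and $z\not\equiv0$, then (2) holds, since the lowest Taylor term of $z$ is harmonic.

\begin{lem}\label{lem IFT}
Let $(\lambda,u)$ be an invariant classical solution satisfying \eqref{S}, or let $(\lambda,u)=(0,1)$. If $\ell\in\R$, $\psi\in H^1_0(\Omega)$ is invariant and
\begin{equation}\label{kernel}
L\psi=\ell u^{-p},\qquad\psi(0)=0,
\end{equation}
then $\ell=0$ and $\psi=0$. Consequently the invariant solutions near $(\lambda,u)$ in $\R\times C(\overline\Omega)$ form a real analytic curve parametrized by their value at the origin.
\end{lem}

\begin{proof}
At $(0,1)$ we have $\psi=-\ell\mathcal K1$, and the first assertion is clear. Otherwise put $z=\psi-\frac{\ell}{2\lambda}x\cdot\nabla u$. By \eqref{dilation}, $Lz=0$ and the trace of $z$ has one sign. Since $z(0)=0$, Lemma \ref{lem nodal} gives $z\equiv0$. Then $\ell=0$ by \eqref{dilation}, and $\psi=0$.

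The map $(\lambda,u)\mapsto(u-1+\lambda\mathcal K(u^{-p}),u(0))$ is analytic on positive invariant continuous functions. Its derivative is Fredholm of index zero, and we have just shown that it is injective. The inverse function theorem applies.
\end{proof}

We call an invariant classical solution \emph{admissible} if it satisfies \eqref{S} and
\begin{equation}\tag{M}\label{M}
\min_{\overline O}u=\min_{\partial O}u\qquad\mbox{for every nonempty open }O\subset\Omega\setminus\{0\}.
\end{equation}
Property \eqref{M} holds if the origin is the only critical point. It is preserved by uniform limits, and it implies $u(0)=\min u$. The curve which we now construct consists of admissible solutions.

\begin{proof}[Proof of Theorem \ref{thm curve}]
We divide the proof into three steps.

\medskip
{\bf Step 1.} {\it $\partial\Omega$ is smooth and has positive curvature.}

Let $\mathcal S$ be the set of invariant classical solutions $(\lambda,u)$, $\lambda>0$, whose only critical point is the origin. They are admissible by Theorem \ref{thm stab}. For classical solutions, uniform convergence implies convergence in $C^2(\overline\Omega)$. So Lemmas \ref{lem length} and \ref{lem closed} show that $\mathcal S$ is open and closed in the set of invariant classical solutions with $\lambda>0$.

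The map $\mathcal S\to(0,1)$, $(\lambda,u)\mapsto u(0)$, is a local homeomorphism by Lemma \ref{lem IFT}. It is proper by \eqref{convex} and \eqref{lambda}. Hence the number of preimages is constant.

If $\min u$ is close to $1$, then $(\lambda,u)$ is close to $(0,1)$ and lies on the local curve through that point. The solutions on this local curve are stable. By Cabr\'e and Chanillo \cite{CC}, a stable positive solution of $-\Delta v=f(v)\geq0$, $v|_{\partial\Omega}=0$, in a smooth planar domain with positive boundary curvature has exactly one critical point. So the number of preimages is one, and $\mathcal S$ is the required curve.

\medskip
{\bf Step 2.} {\it General $\Omega$.}

Mollifying the support function and adding a small constant, we get invariant domains $\Omega_n\to\Omega$ as in Step 1. Let $(\lambda_n(a),u_{n,a})$ be their curves, with $u_{n,a}$ extended by $1$. Let $a$ range over a compact subset of $(0,1)$. By \eqref{convex} and \eqref{lambda} these solutions form a precompact family, and their limits as $n\to\infty$ are admissible solutions in $\Omega$.

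We claim that $|\lambda_n'(a)|+\|\partial_au_{n,a}\|_{L^\infty}$ is bounded. If not, divide $(\lambda_n',\partial_au_{n,a})$ by this quantity and pass to the limit, using \eqref{convex} and $\partial_au_{n,a}(0)=1$. We get a nonzero solution of \eqref{kernel} at an admissible solution, contrary to Lemma \ref{lem IFT}.

By the Arzel\`a--Ascoli theorem, a subsequence of the curves converges to a continuous curve of admissible solutions with $u_a(0)=a$, $0<a<1$. It is analytic by Lemma \ref{lem IFT}, and it tends to $(0,1)$ as $a\to1$ by \eqref{lambda}.

\medskip
{\bf Step 3.} {\it $\Omega$ has two axes of symmetry.}

Both axes pass through the centroid, which is the origin. In this step let $\Gamma$ be the finite dihedral group they generate; for a disc we choose perpendicular axes. By \cite{BN}, every classical solution is symmetric in each axis $\{x\cdot e=0\}$, and $\partial_eu>0$ where $x\cdot e>0$. In particular $u(0)=\min u$.

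Let $D$ be open, invariant and non-winding. A component of $D$ which meets both axes is invariant under both reflections, hence under a nontrivial rotation, which is impossible. So each component lies on one side of an axis. There $|\partial_eu|$ is a positive solution of the linearized equation, and therefore $Q\ge0$. Thus \eqref{S} holds for every classical solution.

As in Step 1, the map $(\lambda,u)\mapsto u(0)$, now defined on the set of all classical solutions, is a one-sheeted covering of $(0,1)$. Hence this set is the curve of Step 2.
\end{proof}

\section{Some tools near the rupture}\label{sec tools}

In the rest of the paper $\Gamma$ is cyclic, $a$ is small, and constants do not depend on $a$. Fix $r_0$ with $B_{4r_0}\subset\Omega$, and put
$$v_a=\lambda(a)^{-\frac1{p+1}}u_a,\qquad\eps=\eps(a)=v_a(0)^{1/\alpha}.$$
Then $\Delta v_a=v_a^{-p}$, $v_a\ge\eps^\alpha$, and the potential is $W_a=pv_a^{-p-1}$. By \eqref{lambda}, $\eps^2=a^{p+1}/\lambda(a)\le Ca\to0$.

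We use two known results. The first is due to D\'avila, Wang and Wei.

\begin{thm}[{\cite[Theorems 1.1, 1.2 and 2.1]{DWW}}]\label{thm DWW}
Let $v_n$ be positive solutions of $\Delta v=v^{-p}$ in an open subset of $\R^2$ which are locally uniformly bounded. Then they are bounded in $C^\alpha_{loc}$. A subsequence converges locally uniformly and in $H^1_{loc}$ to a weak solution, whose zero set is discrete.
\end{thm}

The energy bound assumed in \cite[Theorem 1.1]{DWW} follows from local boundedness, by testing the equation with $v_n\eta^2$ for a cutoff function $\eta$.

The second is the monotonicity formula of Guo and Wei \cite{GW2}; see also \cite[Section 3]{DWW}. For a positive solution $v$ of $\Delta v=v^{-p}$, the quantity
$$E(r)=r^{-2\alpha}\int_{B_r}\Big(\frac12|\nabla v|^2-\frac{v^{1-p}}{p-1}\Big)-\frac\alpha2\,r^{-2\alpha-1}\int_{\partial B_r}v^2$$
is nondecreasing in $r$.

\begin{lem}\label{lem lower}
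There is $c>0$ such that $\lambda(a)\ge c$ for all small $a$.
\end{lem}

\begin{proof}
Let $v=v_a$, and let $K=\lambda(a)^{-1/(p+1)}$ be its boundary value. The Pohozaev identity is valid because $v\in H^2(\Omega)$. It gives
\begin{align*}
\Big(\int_\Omega v^{-p}\Big)^2=\Big(\int_{\partial\Omega}\partial_\nu v\Big)^2&\le C\int_{\partial\Omega}(\partial_\nu v)^2\,x\cdot\nu\\
&\le C\int_\Omega v^{1-p}\le C\Big(\int_\Omega v^{-p}\Big)^{\frac{p-1}p}.
\end{align*}
Hence $\int v^{-p}\le C$, and $\int|\nabla v|^2=\int(K-v)v^{-p}\le CK$. By the trace inequality, $\int_{\partial B_{r_0}}(K-v)^2\le CK$. Therefore $E(r_0)\le CK-cK^2$.

On the other hand, the function
$$V_a(y)=\eps^{-\alpha}v_a(\eps y)$$
satisfies $V_a\ge1=V_a(0)$ and $0\le\Delta V_a\le1$. By the Harnack inequality $V_a\le C$ in $B_1$, so $E(\eps)\ge-C$. Since $E(\eps)\le E(r_0)$, $K$ is bounded.
\end{proof}

\begin{lem}\label{lem neck}
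There is $\kappa\in(0,1)$ such that, for $\eps\le r\le r_0$,
\begin{equation}\label{neck}
|r^{-\alpha}v_a-c_*|+|r^2W_a-\omega^2|\le C\big(r^\kappa+(\eps/r)^\kappa\big).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem lower} and Theorem \ref{thm DWW}, $v_a\le\eps^\alpha+Cr^\alpha$ in $B_{2r_0}$.

We claim that $v_a\ge cr^\alpha$ for $\eps\le r\le r_0$. Suppose that this fails at points $x_n$ for parameters $a_n$. The functions $|x_n|^{-\alpha}v_{a_n}(|x_n|y)$ are bounded in $B_2$. By Theorem \ref{thm DWW}, a subsequence converges locally uniformly to a function with an isolated zero on $\partial B_1$. This contradicts \eqref{M} in a small disc around that zero.

Thus $w=r^{-\alpha}v_a$ lies between two positive constants for $t\in I=[\log\eps,\log r_0]$. It solves
\begin{equation}\label{cyl}
w_{tt}+2\alpha w_t+\alpha^2w+w_{\varphi\varphi}=w^{-p}.
\end{equation}
Let $M(d)$ be the supremum of $|w-c_*|$ over the points with $t\in I$ and $\operatorname{dist}(t,\partial I)\ge d$. By elliptic estimates and Theorem \ref{thm liouville}, $M(d)\to0$ as $d\to\infty$, uniformly in $a$.

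Next, there is $T$, independent of $a$, such that $M(d+T)\le\frac12M(d)$ for all $d\ge T$. Otherwise suitable translates of $(w-c_*)/M(d)$ converge to a nonzero bounded invariant solution of
$$\xi_{tt}+2\alpha\xi_t+(\alpha^2+\omega^2)\xi+\xi_{\varphi\varphi}=0\qquad\mbox{on }\R\times\Sp .$$
Only the Fourier modes $j=0$ and $|j|\ge2$ occur, and their characteristic exponents are $-\alpha\pm\sqrt{j^2-\omega^2}$. None of these has real part zero, so $\xi=0$, a contradiction. Iteration gives $M(d)\le Ce^{-\kappa d}$. Since $r^2W_a=pw^{-p-1}$, \eqref{neck} follows.
\end{proof}

For a function $z(t,\varphi)$, let $\bar z(t)$ be its mean over $\Sp$, and define its \emph{amplitude} by
$$A_z(t)=e^{-i\omega t}\Big(\bar z-\frac i\omega\bar z'\Big),\qquad\mbox{so that}\quad\bar z=\re(A_ze^{i\omega t}).$$

\begin{lem}\label{lem cyl}
Let $-\infty\le t_1<t_2<\infty$ and $\varpi(t)=e^{-\kappa(t-t_1)}+e^{-\kappa(t_2-t)}$. Let $z$ be invariant, $|z|\le1$, and
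$$z_{tt}+z_{\varphi\varphi}+(\omega^2+b)z=0,\qquad|b|\le C_0\varpi\qquad\mbox{on }(t_1,t_2)\times\Sp .$$
Then $|A_z'|+\|z-\bar z\|_{L^2(\Sp)}\le C\varpi$, where $C$ depends only on $C_0$ and $p$.
\end{lem}

\begin{proof}
The first bound follows from
\begin{equation}\label{Aprime}
A_z'=\frac i\omega e^{-i\omega t}\,\overline{bz},
\end{equation}
where the bar again denotes the mean. The function $z-\bar z$ has only modes $|j|\ge2$. So $y=\|z-\bar z\|_{L^2(\Sp)}$ satisfies $y''\ge3y-C\varpi$ where it is positive. Since $y$ is bounded and $\varpi''\le\varpi$, the maximum principle gives $y\le C\varpi$.
\end{proof}

Let $U$ be the radial solution of $\Delta U=U^{-p}$ in $\R^2$ with $U(0)=1$. Then $Z_*=U-\alpha^{-1}rU'$ solves the linearized equation, and $Z_*(0)=1$.

\begin{lem}\label{lem core}
As $a\to0$, $V_a\to U$ in $C^2_{loc}(\R^2)$. Every bounded invariant solution of $\Delta Z+pU^{-p-1}Z=0$ in $\R^2$ equals $Z(0)Z_*$. The limit $A_*=\lim_{t\to+\infty}A_{Z_*}(t)$ exists and is not zero.
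\end{lem}

\begin{proof}
We use twice the following consequence of the maximum principle. If $y\geq0$ satisfies $y=O(e^{t})$, and $y''\ge2y$ where $y>0$, for large $t$, then $y=O(e^{-\sqrt2t})$.

Let $V$ be a limit of $V_a$ along a sequence. It is an invariant entire solution with $V\ge V(0)=1$, and its potential $W=pV^{-p-1}$ satisfies \eqref{S} in $\R^2$. By \eqref{neck},
\begin{equation}\label{far}
|r^{-\alpha}V-c_*|+|r^2W-\omega^2|\le Cr^{-\kappa}\qquad\mbox{for }r\ge1 .
\end{equation}
The function $z=V_\varphi$ is invariant, solves $\Delta z+Wz=0$ and vanishes at the origin. It has $\bar z=0$, and $z=O(r^\alpha)$ by interior estimates. So the observation above applies to $y=\|z\|_{L^2(\Sp)}$. Hence $z$ satisfies condition (1) of Lemma \ref{lem nodal}, and that lemma gives $z\equiv0$. Thus $V=U$.

Let $Z_j(r)$, $j\ge2$, be a real Fourier coefficient of $Z$, and suppose that it is not zero. Normalize it so that $Z_j\sim r^j$ at the origin. The quotient $h=Z_j/U'$ satisfies
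$$\big(r(U')^2h'\big)'=(j^2-1)r^{-1}(U')^2h,$$
so it is positive and increasing. Also $rU'=\int_0^rsU^{-p}\,ds\ge cr^\alpha$ for $r\geq1$. Hence $Z_j\ge cr^{\alpha-1}$ for $r\ge1$. But the observation above gives $Z_j=O(r^{-\sqrt2})$, a contradiction. So $Z$ is radial, and $Z=Z(0)Z_*$.

Finally, \eqref{Aprime} and \eqref{far} give $|A_{Z_*}'|\le Ce^{-\kappa t}|A_{Z_*}|$. Since $A_{Z_*}$ never vanishes, it has a nonzero limit.
\end{proof}

\section{The convergence and the oscillation}\label{sec conv}

By Lemma \ref{lem neck} and \eqref{M}, $u_a$ is bounded from below on $\Omega\setminus B_r$ for each $r>0$. Applying \eqref{convex} with a cutoff function, we see that $u_a$ is bounded there in $H^2$ and in the Lipschitz norm. Together with scaled interior estimates near the origin, this gives
\begin{equation}\label{xgrad}
|x\cdot\nabla u_a|\le C\qquad\mbox{in }\Omega .
\end{equation}
By Theorem \ref{thm DWW}, every sequence $a_n\to0$ has a subsequence along which $\lambda(a_n)\to\lambda_0>0$ and $u_{a_n}\to u_0$ uniformly. The limit is a weak solution in $C^\alpha(\overline\Omega)\cap H^1(\Omega)$ which vanishes exactly at the origin. Its potential $W_0$ satisfies \eqref{S} and $r^2W_0=\omega^2+O(r^\kappa)$. By \eqref{dilation}, the trace of $x\cdot\nabla u_0$ on $\partial\Omega$ is nonnegative and not identically zero. We do not know yet that the limit is unique.

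Given such a limit, let $\mathcal J$ be the real vector space of pairs $(m,z)$ such that $m\in\R$ and:
\begin{itemize}
\item $z$ is a bounded invariant solution of $\Delta z+W_0z=0$ in $\Omega\setminus\{0\}$;
\item $z\in H^1(\Omega\setminus B_r)$ for every $r>0$, and $z+m\,x\cdot\nabla u_0=0$ on $\partial\Omega$.
\end{itemize}
By Lemma \ref{lem cyl}, the limit $A(m,z)=\lim_{t\to-\infty}A_z(t)\in\C$ exists.

\begin{lem}\label{lem nondeg}
The real linear map $A:\mathcal J\to\C$ is injective.
\end{lem}

\begin{proof}
Let $A(m,z)=0$. It is enough to prove that $z\equiv0$, since the boundary condition then gives $m=0$. Assume that $z\not\equiv0$. By Lemma \ref{lem cyl} and interior estimates, $|z|+r|\nabla z|=O(r^\kappa)$. So condition (1) of Lemma \ref{lem nodal} holds. We reach a contradiction by checking condition (2).

Let $\mathcal L=\partial_t^2+\partial_\varphi^2+\omega^2$, let $\beta_j=\sqrt{j^2-\omega^2}$ for $j=k,2k,\dots$, and put $\Sigma=\{0\}\cup\{\beta_j\}$. Let $X_\gamma$ be the space of invariant functions on $\R\times\Sp$ with finite norm $\|f\|_\gamma=\|e^{-\gamma t}f\|_{L^2}$. If $\gamma>0$ and $\gamma\notin\Sigma$, the Fourier transform shows that $\mathcal L$ has an inverse on $X_\gamma$, with values in $e^{\gamma t}H^2$, and that
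\begin{equation}\label{carleman}
\gamma\operatorname{dist}(\gamma,\Sigma)\,\|f\|_\gamma\le\|\mathcal Lf\|_\gamma .
\end{equation}
Take a cutoff function $\chi(t)$ which equals $1$ for $t\le t_0:=\log r_0-1$ and $0$ for $t\ge t_0+1$. Let $\gamma^*\ge\kappa$ be the supremum of those $\gamma$ for which $\chi z\in X_\gamma$.

Suppose that $\gamma^*=\infty$. Consecutive numbers $\beta_j$ differ by at least $2$, so there are arbitrarily large $\gamma$ with $\operatorname{dist}(\gamma,\Sigma)\ge1$. For these, \eqref{carleman} gives $\gamma\|\chi z\|_\gamma\le C\|\chi z\|_\gamma+Ce^{-\gamma t_0}$. Hence $z=0$ for $t<t_0$, and $z\equiv0$ by analyticity. So $\gamma^*<\infty$.

Choose $0<\gamma_1<\gamma^*<\gamma_2<\gamma_1+\kappa$ with $\gamma_1,\gamma_2\notin\Sigma$. Since $|\mathcal Lz|\le Ce^{\kappa t}|z|$, we have $\mathcal L(\chi z)\in X_{\gamma_1}\cap X_{\gamma_2}$. Comparing the two inverses in each Fourier mode, we obtain
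$$\chi z=\sum_{\gamma_1<\beta_j<\gamma_2}e^{\beta_jt}(c_j\cos j\varphi+d_j\sin j\varphi)+\widetilde z,\qquad e^{-\gamma_2t}\widetilde z\in H^2\subset L^\infty .$$
The sum has at most one term, and it is not zero because $\chi z\notin X_{\gamma_2}$. This is condition (2).
\end{proof}

We now differentiate along the curve. Put
$$m_a=\frac{\lambda'(a)}{2\lambda(a)},\qquad z_a=\partial_au_a-m_a\,x\cdot\nabla u_a,\qquad N_a=|m_a|+\|z_a\|_{L^\infty(\Omega)} .$$
By \eqref{dilation},
$$\Delta z_a+W_az_a=0,\qquad z_a(0)=1,\qquad z_a+m_a\,x\cdot\nabla u_a=0\ \mbox{ on }\partial\Omega .$$

\begin{lem}\label{lem match}
Let $a_n\to0$, $(\lambda(a_n),u_{a_n})\to(\lambda_0,u_0)$ and $\eps(a_n)^{-i\omega}\to\zeta$. Let $\sigma_n\to\sigma$ be real numbers such that $\sigma_nN_{a_n}$ is bounded. Then, along a subsequence, $\sigma_n(m_{a_n},z_{a_n})$ converges in $\R\times C^1_{loc}(\Omega\setminus\{0\})$ to an element $(m,z)\in\mathcal J$, and
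$$A(m,z)=\sigma\zeta A_* .$$
\end{lem}

\begin{proof}
Write $z_n=\sigma_nz_{a_n}$ and $\eps_n=\eps(a_n)$. By \eqref{xgrad}, the functions $\sigma_n\partial_au_a|_{a=a_n}$ are bounded. They vanish on $\partial\Omega$, and their Laplacians are bounded on $\Omega\setminus B_r$ for each $r>0$. By \eqref{convex} they are uniformly Lipschitz on these sets. This gives the convergence to an element of $\mathcal J$.

By Lemma \ref{lem core}, $z_n(\eps_ny)\to\sigma Z_*(y)$ in $C^1_{loc}(\R^2)$. So, for fixed $T$,
$$A_{z_n}(\log\eps_n+T)\to\sigma\zeta A_{Z_*}(T).$$
By Lemmas \ref{lem neck} and \ref{lem cyl}, for large $T$ and $\log\eps_n+T\le t\le-T$,
\begin{equation}\label{transport}
|A_{z_n}(t)-A_{z_n}(\log\eps_n+T)|+\|z_n(t,\cdot)-\bar z_n(t)\|_{L^2(\Sp)}\le Ce^{-\kappa T}.
\end{equation}
Take $t=-T$, let $n\to\infty$, and then let $T\to\infty$.
\end{proof}

\begin{lem}\label{lem bound}
$N_a$ is bounded as $a\to0$.
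\end{lem}

\begin{proof}
Suppose that $N_{a_n}\to\infty$. Pass to a subsequence and apply Lemma \ref{lem match} with $\sigma_n=1/N_{a_n}\to0$. The limit has $A(m,z)=0$, so $(m,z)=0$ by Lemma \ref{lem nondeg}.

Thus $\sigma_nm_{a_n}\to0$. By \eqref{xgrad} and the preceding proof, $z_n\to0$ uniformly on $\Omega\setminus B_r$ and on $B_{R\eps_n}$, for all fixed $r$ and $R$. In the remaining annulus, \eqref{transport} and interior estimates give
$$|z_n|\le Ce^{-\kappa T}+o(1)\qquad\mbox{for }\log\eps_n+T+1\le t\le-T-1 .$$
Hence $\|z_n\|_{L^\infty(\Omega)}\to0$. This contradicts $|\sigma_nm_{a_n}|+\|z_n\|_{L^\infty(\Omega)}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm spiral}]
By Lemma \ref{lem bound} and \eqref{xgrad}, $|\lambda'(a)|+\|\partial_au_a\|_{L^\infty}\le C$ for small $a$. So the whole curve converges to a single limit $(\lambda_s,u_0)$, and $\|u_a-u_0\|_{L^\infty}\le Ca$.

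Since $\eps(a)$ is continuous and tends to $0$, every $\zeta$ with $|\zeta|=1$ is a limit of $\eps(a_n)^{-i\omega}$ for some $a_n\to0$. Lemma \ref{lem match} with $\sigma_n=1$ shows that $\zeta A_*$ is in the range of $A$. As $A_*\ne0$, Lemma \ref{lem nondeg} implies that $A:\mathcal J\to\C$ is an isomorphism. Hence there is $K_0\in\C$ such that
$$m=\re\big(K_0A(m,z)\big)\qquad\mbox{for all }(m,z)\in\mathcal J .$$

We claim that $K_0\ne0$. Otherwise there are $(0,z_1),(0,z_2)\in\mathcal J$ with limiting amplitudes $1$ and $-i$. Both functions vanish on $\partial\Omega$, so Green's formula in $\Omega\setminus B_r$ gives
$$\int_{\Sp}(z_1\partial_tz_2-z_2\partial_tz_1)\,d\varphi=0\qquad\mbox{for all }t\le\log r_0 .$$
As $t\to-\infty$, the means $\bar z_1$ and $\bar z_2$ are asymptotic in $C^1$ to $\cos\omega t$ and $\sin\omega t$. Moreover $z_j-\bar z_j\to0$ in $L^2(\Sp)$ and $\partial_tz_j$ is bounded. So the integral tends to $2\pi\omega\ne0$. This proves the claim.

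Applying Lemma \ref{lem match} to an arbitrary sequence $a_n\to0$, we get
$$m_a=\re\big(K_0A_*\eps(a)^{-i\omega}\big)+o(1),\qquad\eps(a)^{-i\omega}=\big(\lambda(a)^{-\frac1{p+1}}a\big)^{-i\sqrt p}.$$
Since $\lambda(a)\to\lambda_s$, it follows that $\lambda'(a)=\re(K_1a^{-i\sqrt p})+o(1)$ for some $K_1\ne0$. Integrating from $0$ to $a$, we find
$$\lambda(a)-\lambda_s=\re\Big(\frac{K_1}{1-i\sqrt p}\,a^{1-i\sqrt p}\Big)+o(a),$$
which is \eqref{law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mult}]
Define $a_n$ by $\sqrt p\log a_n+\delta=-n\pi$. By \eqref{law}, there is $n_0$ such that
$$(-1)^n(\lambda(a_n)-\lambda_s)\ge\frac B2a_n\qquad\mbox{for }n\ge n_0 .$$
So the equation $\lambda(a)=\lambda$ has a root in $(a_{n+1},a_n)$ whenever $n\ge n_0$ and $Ba_{n+1}>2|\lambda-\lambda_s|$. Different values of $a$ give different solutions, and the first two assertions follow.

If $\lambda>0$ and $\lambda\ne\lambda_s$, the roots stay in a compact subset of $(0,1)$, so by analyticity there are finitely many. The last assertion now follows from Theorem \ref{thm curve}.
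\end{proof}

\appendix
\section{A Liouville theorem}

We prove here the rigidity statement used in Lemma \ref{lem neck}. The classification of the solutions independent of $t$ is known; see \cite{LZ} and the references there. In the invariant case it has a short proof, which we include.

\begin{thm}\label{thm liouville}
Let $w$ be an invariant solution of \eqref{cyl} on $\R\times\Sp$ which lies between two positive constants. Then $w\equiv c_*$.
\end{thm}

\begin{proof}
Suppose first that $w=w(\varphi)$. Then
$$(w')^2+\alpha^2w^2+\frac2{p-1}w^{1-p}=E_0$$
is a positive constant. Let $\beta=\max\{2,\frac{p+1}2\}$ and $h=w^\beta$. A direct computation gives
$$h''+\alpha^2\beta^2h=\beta(\beta-1)E_0\,w^{\beta-2}+\frac{\beta(p+1-2\beta)}{p-1}\,w^{\beta-1-p}.$$
By the choice of $\beta$, the right hand side is a nondecreasing function of $h$, and $\alpha\beta<2$. Differentiating, multiplying by $h'$ and integrating, we get $\int(h'')^2\le\alpha^2\beta^2\int(h')^2$. Since $h'$ has only modes $|j|\ge2$, we also have $\int(h'')^2\ge4\int(h')^2$. So $w$ is constant, and $w=c_*$.

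In the general case all derivatives of $w$ are bounded, and the function
$$\mathcal E(t)=\int_{\Sp}\Big(\frac12w_t^2-\frac12w_\varphi^2+\frac{\alpha^2}2w^2+\frac{w^{1-p}}{p-1}\Big)d\varphi$$
satisfies $\mathcal E'=-2\alpha\int_{\Sp}w_t^2$. Hence $w_t\in L^2(\R\times\Sp)$. The limits of the translates of $w$ as $t\to\pm\infty$ are therefore independent of $t$, so they equal $c_*$. It follows that $\mathcal E(-\infty)=\mathcal E(+\infty)$. Thus $w_t\equiv0$ and $w\equiv c_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{CC} X. Cabr\'e and S. Chanillo, Stable solutions of semilinear elliptic problems in convex domains, Selecta Math. 4 (1998), 1--10.

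\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains, arXiv:2611.39692.

\bibitem{DGP} L. Damascelli, M. Grossi and F. Pacella, Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 631--652.

\bibitem{D} E. N. Dancer, Infinitely many turning points for some supercritical problems, Ann. Mat. Pura Appl. 178 (2000), 225--233.

\bibitem{DWW} J. D\'avila, K. Wang and J. Wei, Qualitative analysis of rupture solutions for a MEMS problem, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 221--242. Theorem numbers refer to arXiv:1304.3211.

\bibitem{EG} P. Esposito and N. Ghoussoub, Uniqueness of solutions for an elliptic equation modeling MEMS, Methods Appl. Anal. 15 (2008), 341--354.

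\bibitem{EGG} P. Esposito, N. Ghoussoub and Y. Guo, Compactness along the branch of semistable and unstable solutions for an elliptic problem with a singular nonlinearity, Comm. Pure Appl. Math. 60 (2007), 1731--1768.

\bibitem{EGGbook} P. Esposito, N. Ghoussoub and Y. Guo, Mathematical Analysis of Partial Differential Equations Modeling Electrostatic MEMS, Courant Lecture Notes 20, Amer. Math. Soc., 2010.

\bibitem{GM} M. Ghergu and Y. Miyamoto, Radial single point rupture solutions for a general MEMS model, arXiv:2002.12711.

\bibitem{G} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.

\bibitem{GW2} Z. Guo and J. Wei, Hausdorff dimension of ruptures for solutions of a semilinear elliptic equation with singular nonlinearity, Manuscripta Math. 120 (2006), 193--209.

\bibitem{GW1} Z. Guo and J. Wei, Asymptotic behavior of touch-down solutions and global bifurcations for an elliptic problem with a singular nonlinearity, Commun. Pure Appl. Anal. 7 (2008), 765--786.

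\bibitem{HN} F. Hamel and N. Nadirashvili, A Liouville theorem for the Euler equations in the plane, Arch. Ration. Mech. Anal. 233 (2019), 599--642.

\bibitem{HK} M. Holzmann and H. Kielh\"ofer, Uniqueness of global positive solution branches of nonlinear elliptic problems, Math. Ann. 300 (1994), 221--241.

\bibitem{JL} D. D. Joseph and T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, Arch. Rational Mech. Anal. 49 (1973), 241--269.

\bibitem{LW} Ph. Lauren\c{c}ot and Ch. Walker, Some singular equations modeling MEMS, Bull. Amer. Math. Soc. 54 (2017), 437--479.

\bibitem{LZ} Q. Li and Y. Zhang, Study on the behaviors of rupture solutions for a class of elliptic MEMS equations in $\R^2$, arXiv:2310.18140.

\bibitem{LiW} A. E. Lindsay and M. J. Ward, Asymptotics of some nonlinear eigenvalue problems modelling a MEMS capacitor. Part II: multiple solutions and singular asymptotics, European J. Appl. Math. 22 (2011), 83--123.

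\bibitem{PB} J. A. Pelesko and D. H. Bernstein, Modeling MEMS and NEMS, Chapman \& Hall/CRC, 2003.

\bibitem{Sp} R. Sperb, Maximum Principles and Their Applications, Academic Press, 1981.

\end{thebibliography}

\end{document}
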